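\documentclass{elsarticle}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{defn}[thm]{Definition}
\newdefinition{rmk}[thm]{Remark}
\newdefinition{ex}[thm]{Example}
\newproof{proof}{Proof}

\newcommand{\op}[1]{\mathscr{#1}}
\newcommand{\C}{\mathbf C}
\newcommand{\V}{\mathbf V}
\newcommand{\Alg}{\mathbf{Alg}}
\newcommand{\Fr}{\mathbf{Fr}}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\Wb}{\overline W}
\newcommand{\WP}{\mathbf W\op P}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{Simplicial co-rings and strongly homotopy morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
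Hess and Scott showed that the two-sided Koszul resolution of a Koszul operad of chain complexes is a co-ring, whose Kleisli category consists of algebras and their strongly homotopy morphisms. We construct a co-ring resolution of every operad of simplicial modules over every commutative ring, and give the same description of its Kleisli category. This category is strictly enriched in Kan complexes, and we prove that it models the homotopy theory of algebras. No Koszul, finiteness, augmentation or $\Sigma$-cofibrancy hypothesis is imposed, so the result applies, for example, to simplicial commutative rings. Normalization carries the new morphisms functorially to the classical ones. The passage to simplicial modules is necessary: for a reduced operad of finite-dimensional graded vector spaces that is not $\Sigma$-projective, no comonad on chain algebras has the corresponding properties.
\end{abstract}
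\end{frontmatter}

\section{Introduction}

A strongly homotopy (SH) morphism of associative chain algebras is a morphism of coalgebras between their bar constructions. This definition has two virtues. Composition is strictly associative, and, over a field, every morphism in the homotopy category is represented by a single SH morphism.

Hess and Scott gave an operadic explanation of the first virtue \cite[Theorem 1.1]{HS}. Let $\op P$ be a Koszul operad in degreewise finitely generated projective chain complexes over a commutative ring $R$. They proved that the two-sided Koszul resolution of $\op P$ is a $\op P$-co-ring, and that its Kleisli category is isomorphic to the category of $\op P$-algebras and SH morphisms. For operads that are not Koszul they used the two-sided bar construction.

The second virtue is more fragile. The proof of homotopy invariance in \cite[Proposition 4.2]{HS} requires $\op P$ to be projective over the symmetric groups. This excludes the commutative and Lie operads unless $R$ contains $\mathbb Q$, and we shall see that the restriction cannot be lifted within chain complexes. Simplicial algebras, on the other hand, have a good homotopy theory over any operad, and the cotriple resolution provides them with coherent morphisms. But then the first virtue is lost, since the cotriple resolution is a comonad only up to coherent homotopy \cite{Bat}.

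In this article we obtain both properties at once, for all operads. The first result is the following (Theorem \ref{thm:coring}).

\begin{thm}\label{thm:A}
Let $R$ be any commutative ring and $\op P$ any operad of simplicial $R$-modules. There are a simplicial cooperad $\WP$ and a $\op P$-co-ring $K(\op P)$, isomorphic in each simplicial degree to the free bimodule $\op P\circ\WP\circ\op P$, with the following properties.
\begin{enumerate}
\item The counit $K(\op P)\to\op P$ is a homotopy equivalence of right $\op P$-modules.
\item The Kleisli category $\Sh(\op P)$ of $K(\op P)$ is isomorphic to the category of $\op P$-algebras and SH morphisms, that is, morphisms of $\WP$-coalgebras $\Wb A\to\Wb B$ between bar constructions.
\end{enumerate}
If $\op P(0)=0$, $\op P(1)=R$, and $\op P$ is finitely generated and projective over $R$ in each arity and degree, then $\WP$ and $K(\op P)$ can be chosen with the same finiteness and projectivity property.
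\end{thm}

The second result says that this Kleisli category is the homotopy theory of $\op P$-algebras (Theorems \ref{thm:homotopy} and \ref{thm:quillen}).

\begin{thm}\label{thm:B}
For all $R$ and $\op P$, the category $\Sh(\op P)$ is a simplicial category whose mapping spaces are Kan complexes. Moreover:
\begin{enumerate}
\item Passage from an SH morphism to its underlying map of simplicial modules is a Kan fibration on mapping spaces.
\item An SH morphism is a homotopy equivalence in $\Sh(\op P)$ if and only if its underlying map is a homotopy equivalence.
\item $\Sh(\op P)$ is the $\infty$-categorical localization of the category of $\op P$-algebras at the homomorphisms that are homotopy equivalences of simplicial modules.
\item If the free $\op P$-algebra functor preserves projective modules, then the degreewise projective algebras span a full subcategory of $\Sh(\op P)$ that models Quillen's homotopy theory of simplicial $\op P$-algebras.
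\end{enumerate}
\end{thm}

The hypothesis in (4) holds for every operad over a field, and for every operad of simplicial sets, such as the commutative operad, over any ring. It can be dropped, together with the restriction to projective algebras, if we allow a comonad that is not a Schur functor (Remark \ref{rmk:set}). Over a field we prove further that $\Wb$ is part of a Quillen equivalence between $\op P$-algebras and $\WP$-coalgebras (Theorem \ref{thm:coalg}).

These theorems concern simplicial modules, whereas \cite{HS} concerns chain complexes. The last result relates the two settings, and shows that the change is forced (Theorems \ref{thm:normal} and \ref{thm:nogo}).

\begin{thm}\label{thm:C}
\begin{enumerate}
\item For a Koszul operad $\op P$ of $R$-modules, normalization extends to a functor from $\Sh(\op P)$ to the category of chain $\op P$-algebras and their classical SH morphisms.
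\item Let $\op P$ be an operad of finite-dimensional graded vector spaces over a field $k$, with $\op P(0)=0$ and $\op P(1)=k$. Suppose that some $\op P(n)$ is not projective over $k[\Sigma_n]$. Then there is no comonad on chain $\op P$-algebras whose counit is a surjective quasi-isomorphism and for which every quasi-isomorphism has a Kleisli morphism as inverse on homology.
\end{enumerate}
\end{thm}

Section \ref{sec:frames} introduces our main tool, the notion of a \emph{frame}. An $n$-frame is a free algebra with $n+1$ bases that differ from one another unipotently. Cofree frames exist, and forgetting or repeating bases organizes them into a simplicial comonad. Coassociativity and the simplicial identities then follow from a universal property. In Section \ref{sec:operads} we specialize to operads and obtain the co-ring. Section \ref{sec:sh} is devoted to homotopy theory, and Section \ref{sec:chains} to chain complexes. The appendix contains a lemma on representations of symmetric groups.

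\subsection{Relation to other approaches}

For chain complexes, Fresse \cite{Fr2} described the homotopy category of algebras over $\Sigma$-cofibrant operads by SH morphisms. In characteristic zero, Vallette \cite{Val} placed this in a Quillen equivalence, and Dolgushev, Hoffnung and Rogers \cite{DHR} constructed a simplicial enrichment. Le Grignou and Roca i Lucio \cite{LGR} treat fields of positive characteristic, after replacing the operad by a cofibrant one. That replacement changes the homotopy theory in the cases of interest here: it turns commutative rings into $E_\infty$-rings. Parts (1) and (2) of Theorem \ref{thm:B} are strong forms of the homotopy invariance properties of Boardman and Vogt \cite{BV} and Markl \cite{Mar}. The failure of symmetric powers to preserve chain contractions is classical; see \cite{Ber}.

For simplicial monads, Batanin \cite{Bat} showed that coherent morphisms form an $A_\infty$-category, and Arone and Ching \cite{AC} use a similar structure for coalgebras. Strict cofibrant replacement comonads can be produced by the small object argument. This is due to Garner \cite{Gar}, and to Blumberg and Riehl \cite{BR} in the simplicially enriched case; Ching and Riehl \cite{CR} showed that the coalgebras over such a comonad form a Quillen equivalent model category. Thus the bare existence of a simplicial cofibrant replacement comonad is known. What we add is that it can be given by a co-ring over the operad, by an explicit formula, and of finite type. Our contraction plays the role of the chain contractions in the work of Bourke and Garner \cite{BG} on weak maps for dg-monads.

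The functor $\Wb$ is named after Kan's classifying space \cite{Kan}, whose analogue for restricted Lie algebras was studied by Priddy \cite{Pri} and Konovalov \cite{Kon}. Brantner, Campos and Nuiten \cite{BCN} construct a point-set Koszul dual for operads that need not be $\Sigma$-cofibrant, by subdividing the bar construction; our cooperad is a different one, and it is the two-sided structure that concerns us. In each degree its underlying comonad is a cofree recursive comonad in the sense of Uustalu and Vene \cite{UV}.

\subsection{Notation}

We write $s\C$ for the category of simplicial objects in $\C$, and $\theta^*:X_n\to X_m$ for the operator induced by $\theta:[m]\to[n]$. If $L$ is a simplicial set, an \emph{$L$-family} of maps $X\to Y$ consists of maps $f_l:X_n\to Y_n$, for $l\in L_n$, such that $\theta^*f_l=f_{\theta^*l}\theta^*$. The $\Delta^q$-families are the $q$-simplices of the usual mapping space, and a homotopy is a $\Delta^1$-family.

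The Kleisli category of a comonad $(K,\delta,\ve)$ has the maps $KA\to B$ as morphisms from $A$ to $B$. The composite of $f$ and $g$ is $g\,K(f)\,\delta$. Formulas involving elements are to be read with generalized elements.

\section{Frames}\label{sec:frames}

Throughout this section, $\C$ is either the category of sets or an additive, locally finitely presentable category. All monads on $\C$ are assumed to preserve filtered colimits and reflexive coequalizers. When $\C=\mathbf{Set}$, they are also equipped with a morphism from the free abelian group monad, which morphisms of monads must respect. In both cases, therefore, algebras are abelian group objects and homomorphisms are additive. The monads themselves need not be additive.

If $\lambda:T\to T'$ is a morphism of monads, a \emph{$\lambda$-homomorphism} from a $T$-algebra $A$ to a $T'$-algebra $A'$ is a $T$-homomorphism $A\to\lambda^*A'$. The unit of a monad is denoted $\eta$.

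\subsection{Cofree frames}

\begin{defn}
An \emph{$n$-frame} $(F,X)$ over a monad $T$ consists of a $T$-algebra $F$, an object $X$ of $\C$, and maps $j_0,\dots,j_n:X\to F$ in $\C$ that satisfy the following condition for some $t\in[n]$.
\begin{itemize}
\item[$(R_t)$] For every $T$-algebra $B$ and every map $e:X\times B^{n+1}\to B$ in $\C$, there is exactly one homomorphism $f:F\to B$ such that
\[
f(j_tx)=e\Big(x,\big(f(j_sx-j_tx)\big)_{s\in[n]}\Big)\quad\text{for all }x\in X.
\]
\end{itemize}
\end{defn}

\begin{lem}
In an $n$-frame, $(R_u)$ holds for all $u\in[n]$. Each $j_u$ is a basis, i.e., it extends to an isomorphism $TX\cong F$.
\end{lem}

\begin{proof}
The equation in $(R_u)$ for $e$ is equivalent to the equation in $(R_t)$ for
\[
e'(x,b)=e\big(x,(b_s-b_u)_{s}\big)-b_u .
\]
For maps $e$ that depend only on $x$, condition $(R_u)$ is the universal property of a free algebra. \qed
\end{proof}

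\begin{defn}
Let $(F,X)$ be an $n$-frame over $T$, and let $(F',X')$ be an $m$-frame over $T'$. Given $\theta:[m]\to[n]$ and $\lambda:T\to T'$, a \emph{morphism over $(\theta,\lambda)$} consists of a $\lambda$-homomorphism $f:F\to F'$ and a map $g:X\to X'$ such that
\[
f\,j_{\theta(s)}=j_s\,g\quad\text{for all }s\in[m].
\]
When $\theta$ and $\lambda$ are identities, we speak simply of a morphism of frames.
\end{defn}

For an object $Z$ of $\C$, consider the functor $GY=Z\times(TY)^n$. It preserves filtered colimits. The colimit
\[
C_nZ=\operatorname{colim}\,(0\to G0\to G^20\to\cdots),
\]
where $0$ is the initial object, is therefore the initial $G$-algebra, and its structure map is an isomorphism
\[
Z\times(TC_nZ)^n\xrightarrow{\ \cong\ }C_nZ,\qquad(z,w_1,\dots,w_n)\mapsto[z;w_1,\dots,w_n].
\]
Let $p,\tau_1,\dots,\tau_n$ be the components of its inverse. Define maps $C_nZ\to TC_nZ$ by
\[
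j_0=\eta,\qquad j_s=\eta+\tau_s\quad(1\le s\le n).
\]
We call $(TC_nZ,C_nZ)$ the \emph{cofree $n$-frame} on $Z$. The name is justified by the next result.

\begin{prop}\label{prop:cofree}
\begin{enumerate}
\item The pair $(TC_nZ,C_nZ)$ is an $n$-frame.
\item Let $(F,X)$ be an $n$-frame over $T$, and let $(F',X')$ be the cofree $m$-frame on $Z$ over $T'$. For every $(\theta,\lambda)$, the assignment $(f,g)\mapsto pg$ is a bijection from the set of morphisms $(F,X)\to(F',X')$ over $(\theta,\lambda)$ to $\C(X,Z)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Put $X=C_nZ$, and let $\beta:TB\to B$ be an algebra. Homomorphisms $TX\to B$ are the maps $\beta\,Tk$ with $k:X\to B$. The equation in $(R_0)$ reads
\[
k[z;w]=e\big([z;w],0,\beta\,Tk(w_1),\dots,\beta\,Tk(w_n)\big).
\]
Make $X\times B$ a $G$-algebra by sending $(z,v_1,\dots,v_n)$ to
\[
\Big(x,\ e\big(x,0,\beta\,T\mathrm{pr}_B(v_1),\dots,\beta\,T\mathrm{pr}_B(v_n)\big)\Big),
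\]
where $x=[z;T\mathrm{pr}_X(v_1),\dots,T\mathrm{pr}_X(v_n)]$. The projection to $X$ is a map of $G$-algebras, so every map of $G$-algebras $X\to X\times B$ has the form $(1,k)$. A map of this form respects the $G$-algebra structures if and only if $k$ solves the equation. By initiality there is exactly one solution.

(2) Fix $z:X\to Z$, and put $t=\theta(0)$. A pair $(f,g)$ is a morphism with $pg=z$ if and only if $fj_t=\eta g$ and
\begin{equation}\label{eq:g}
g=\big[z;\ f(j_{\theta(1)}-j_t),\dots,f(j_{\theta(m)}-j_t)\big].
\end{equation}
Substituting \eqref{eq:g} into $fj_t=\eta g$ gives an equation for $f$ of the type occurring in $(R_t)$, with $B=\lambda^*F'$. It has exactly one solution. \qed
\end{proof}

\subsection{Bar and cobar constructions}

From now on $T$ is a \emph{simplicial monad}, by which we mean a simplicial object $[n]\mapsto T_n$ in the category of monads on $\C$. A \emph{$T$-algebra} is an object $A$ of $s\C$ with a $T_n$-algebra structure on each $A_n$, such that each $\theta^*$ is a $T(\theta)$-homomorphism. We write $\Alg(T)$ for their category.

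\begin{defn}
A \emph{framed $T$-algebra} is a pair $(F,X)\in\Alg(T)\times s\C$, with the structure of an $n$-frame over $T_n$ on each $(F_n,X_n)$, such that
\[
\theta^*j_{\theta(s)}=j_s\theta^*\quad\text{for all }\theta:[m]\to[n]\text{ and }s\in[m].
\]
Morphisms are pairs of simplicial maps that are morphisms of frames in each degree. We denote this category by $\Fr(T)$, and its two forgetful functors by
\[
\Omega(F,X)=F,\qquad V(F,X)=X.
\]
\end{defn}

\begin{prop}\label{prop:adj}
The functor $V$ has a right adjoint $\Gamma$, and $\Omega$ has a right adjoint $\Wb$. In degree $n$, the framed algebras $\Gamma Z$ and $\Wb A$ are the cofree $n$-frames on $Z_n$ and on $A_n$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:cofree}, there is a unique morphism $\theta^*$ over $(\theta,T(\theta))$, from the cofree $n$-frame on $Z_n$ to the cofree $m$-frame on $Z_m$, such that $p\theta^*=\theta^*p$. Uniqueness gives the simplicial identities. It also shows that a sequence of morphisms $(F_n,X_n)\to(\Gamma Z)_n$ commutes with the simplicial operators if and only if the corresponding maps $X_n\to Z_n$ do. Thus $\Gamma$ is right adjoint to $V$.

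For a $T_m$-algebra $B$, let $\ve:T_mC_mB\to B$ be the homomorphism with $\ve j_0=p$. If $(f,g)$ is a morphism over $(\theta,\lambda)$ into the cofree $m$-frame on $B$, then $\ve fj_{\theta(0)}=pg$. Since $j_{\theta(0)}$ is a basis, Proposition \ref{prop:cofree} says that $(f,g)\mapsto\ve f$ is a bijection onto the set of $\lambda$-homomorphisms $F\to B$. The previous argument, with $\ve$ in place of $p$, now constructs $\Wb$. \qed
\end{proof}

We obtain comonads
\[
C=V\Gamma\ \text{ on }s\C,\qquad K=\Omega\Wb\ \text{ on }\Alg(T).
\]
Both are computed degreewise, together with their counits and comultiplications. In particular $(KA)_n=T_nC_nA_n$. If $\theta(0)=0$, then $\theta^*$ commutes with $j_0$ and $p$. Hence only the face $d_0$ is twisted, as for a twisting function.

We next identify framed algebras with $C$-coalgebras.

\begin{lem}\label{lem:recursive}
Let $\tau_1,\dots,\tau_n:X\to T_nX$ be maps in $\C$. Suppose that there is a map $\rho:X\to C_nX$ with $\rho=[1;T_n(\rho)\tau_1,\dots,T_n(\rho)\tau_n]$. Then $\eta,\eta+\tau_1,\dots,\eta+\tau_n$ make $(T_nX,X)$ an $n$-frame.
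\end{lem}

\begin{proof}
Put $GY=X\times(T_nY)^n$ and $\gamma=(1,\tau_1,\dots,\tau_n):X\to GX$. The equation in $(R_0)$ has the form $k=\bar e\,G(k)\,\gamma$ for a map $\bar e:GB\to B$. If $u:C_nX\to B$ is the map of $G$-algebras determined by $\bar e$, then $k=u\rho$ is a solution.

Every solution satisfies $k=\bar e_r\,G^r(k)\,\gamma_r$ for all $r$, where $\gamma_r:X\to G^rX$ and $\bar e_r:G^rB\to B$ are the iterates. Let $x:Q\to X$ be a map from a finitely presentable object. Then $\rho x$ factors through $G^r0$ for some $r$. Under the isomorphism $C_nX\cong G^rC_nX$, this says that $G^r(\rho)\gamma_rx$ factors through $G^r(0\to C_nX)$. Applying $G^r(p)$ and using $p\rho=1$, we see that $\gamma_rx$ factors through $G^r(0\to X)$. Therefore $kx$ does not depend on the solution $k$. Such maps $x$ are jointly epimorphic, so $k$ is unique. \qed
\end{proof}

\begin{prop}\label{prop:comonadic}
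The functor $V$ induces an equivalence between $\Fr(T)$ and the category of $C$-coalgebras.
\end{prop}

\begin{proof}
We apply Beck's theorem. If $(f,g)$ is a morphism of framed algebras, the bases $j_0$ identify $f_n$ with $T_ng_n$. Hence $V$ reflects isomorphisms.

Consider a pair of morphisms $(F',X')\rightrightarrows(F'',X'')$ whose image under $V$ has a split equalizer $X\to X'$, with retraction $r$. Let $F\to F'$ be the equalizer in $\Alg(T)$. The maps $j_s$ restrict to maps $X_n\to F_n$. Since split equalizers are absolute, $j_0$ identifies $F_n$ with $T_nX_n$. The retraction $r$ corresponds to a morphism from $(F'_n,X'_n)$ to the cofree $n$-frame on $X_n$. Its restriction $\rho:X_n\to C_nX_n$ satisfies the hypothesis of Lemma \ref{lem:recursive}, with $\tau_s=j_s-j_0$. So $(F,X)$ is a framed algebra. It is the equalizer in $\Fr(T)$, and $V$ preserves it. \qed
\end{proof}

We may thus regard $\Wb A$ as a $C$-coalgebra, the \emph{bar construction} on $A$, and $\Omega$ as a \emph{cobar construction} on $C$-coalgebras. An \emph{SH morphism} from $A$ to $B$ is a morphism of $C$-coalgebras $\Wb A\to\Wb B$. Let $\Sh(T)$ denote the Kleisli category of $K$.

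\begin{cor}\label{cor:kleisli}
The category $\Sh(T)$ is isomorphic to the category of $T$-algebras and SH morphisms, by a functor that is the identity on objects.
\end{cor}

\begin{proof}
The adjunction bijections $\Alg(T)(\Omega\Wb A,B)\cong\Fr(T)(\Wb A,\Wb B)$ carry Kleisli composition to ordinary composition. Now apply Proposition \ref{prop:comonadic}. \qed
\end{proof}

\subsection{The contraction}

Write $\Wb A=(KA,X)$. Given $a\in A_n$ and $y=(y_0,\dots,y_n)\in(KA)_n^{n+1}$, put
\[
\langle a;y\rangle=[\,a+\ve y_0;\ y_1-y_0,\dots,y_n-y_0\,]\in X_n .
\]
This is the unique element $x$ such that
\begin{equation}\label{eq:char}
\ve j_sx=a+\ve y_s\quad\text{and}\quad j_sx-j_tx=y_s-y_t\qquad\text{for all }s,t\in[n].
\end{equation}
In particular, the element
\[
\Psi(a;y)=j_s\langle a;y\rangle-y_s\in(KA)_n
\]
does not depend on $s$. It is natural with respect to $T_n$-homomorphisms of $A_n$.

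\begin{lem}\label{lem:psi}
We have $\ve\Psi(a;y)=a$, and
\[
\theta^*\Psi(a;y)=\Psi\big(\theta^*a;(\theta^*y_{\theta(s)})_s\big),\qquad
\delta\Psi(a;y)=\Psi\big(\Psi(a;y);\delta y\big).
\]
\end{lem}

\begin{proof}
The first formula is contained in \eqref{eq:char}. Let $x=\langle a;y\rangle$. Applying $\theta^*$ to \eqref{eq:char} shows that $\theta^*x=\langle\theta^*a;(\theta^*y_{\theta(s)})_s\rangle$, whence the second formula.

The comultiplication is part of a morphism $(\delta,g):\Wb A\to\Wb KA$ with $\ve\delta=1$. Thus
\[
\ve j_sgx=j_sx=\Psi(a;y)+\ve\delta y_s,\qquad j_sgx-j_tgx=\delta y_s-\delta y_t .
\]
So $gx=\langle\Psi(a;y);\delta y\rangle$, which gives the third formula. \qed
\end{proof}

\begin{thm}\label{thm:contraction}
The formula $\sigma a=\Psi(a;0)$ defines a natural map $\sigma:A\to KA$ in $s\C$ with $\ve\sigma=1$ and $\delta\sigma=\sigma\sigma$. There is a natural homotopy in $s\C$ from $\sigma\ve$ to the identity of $KA$.
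\end{thm}

\begin{proof}
The assertions about $\sigma$ follow from Lemma \ref{lem:psi}. For $\chi:[n]\to[1]$ and $y\in(KA)_n$, set
\begin{equation}\label{eq:H}
H_\chi(y)=\Psi\Big(\ve y;\ \big(\chi(s)\cdot(\sigma0-y)\big)_{s\in[n]}\Big).
\end{equation}
By the same lemma, this is a $\Delta^1$-family. If $\chi$ is constant at $0$, then $H_\chi=\sigma\ve$. For a constant sequence we have $\Psi(a;z,\dots,z)=\sigma(a+\ve z)-z$. So if $\chi$ is constant at $1$, then $H_\chi(y)=\sigma0-(\sigma0-y)=y$. \qed
\end{proof}

\subsection{Reduced frames}\label{ssec:reduced}

Suppose that $\C$ is additive and that $T$ is augmented, so that $T=\mathrm{Id}\oplus\overline T$. The augmentation makes every object of $\C$ a trivial algebra. For a frame $(F,X)$, let $q:F\to X$ be the homomorphism to the trivial algebra with $qj_0=1$. Call the frame \emph{reduced} if $qj_s=1$ for all $s$.

\begin{prop}\label{prop:reduced}
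Propositions \ref{prop:cofree}, \ref{prop:adj} and \ref{prop:comonadic}, Corollary \ref{cor:kleisli} and Theorem \ref{thm:contraction} hold for reduced frames, with $GY=Z\times(\overline TY)^n$.
\end{prop}

\begin{proof}
The proof of Proposition \ref{prop:cofree}(1) is unchanged, and the resulting frame is reduced. In part (2), apply the projection $1-j_0q$ onto $\ker q=\overline{T'}X'$ to the last $m$ entries of \eqref{eq:g}. Whenever $fj_t=j_0g$, we have $qf=gq$, since both sides are homomorphisms that agree on the basis $j_t$. Those entries therefore lie in $\ker q$ already, and the projection changes nothing. The adjunctions follow as before. So does comonadicity, because the equalizers in Proposition \ref{prop:comonadic} are reduced if the given frames are.

Now $\Psi(a;y)$ is defined for $y\in(\ker q)^{n+1}$, and Lemma \ref{lem:psi} holds with the same proof. The map $\Psi:A_n\oplus(\ker q)^{n+1}\to(KA)_n$ is an isomorphism, with inverse $v\mapsto\big(\ve v;(j_sqv-v)_s\big)$. In place of \eqref{eq:H} we use the homotopy $\Psi(a;y)\mapsto\Psi\big(a;(\chi(s)y_s)_s\big)$. \qed
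\end{proof}

Sections \ref{sec:operads} and \ref{sec:sh} apply without change to the reduced comonad.

\section{Symmetric sequences of simplicial modules}\label{sec:operads}

Let $\C$ be the category of symmetric sequences of $R$-modules, with the composition product $\circ$ and its unit $\op J$. Recall that $\circ$ preserves all colimits in the first variable, and filtered colimits and reflexive coequalizers in the second \cite{Fr1}. By an operad or a cooperad of simplicial modules we mean a monoid or a comonoid in $(s\C,\circ)$. There is no restriction in arities $0$ and $1$. A \emph{$\op P$-co-ring} is a comonoid in the category of $\op P$-bimodules under $\circ_{\op P}$.

An operad $\op P$ defines a simplicial monad $T_n=\op P_n\circ-$, whose algebras are the left $\op P$-modules. The $\op P$-algebras are the left modules concentrated in arity $0$. The constructions of Section \ref{sec:frames} preserve objects concentrated in arity $0$, and restrict there to the constructions for the monad $\op P\circ-$ on $R$-modules. We set
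\[
\WP=C(\op J),\qquad K(\op P)=K(\text{the left module }\op P).
\]

\begin{thm}\label{thm:coring}
The symmetric sequence $\WP$ is a cooperad, and $K(\op P)$ is a $\op P$-co-ring. There are isomorphisms of comonads
\[
C\cong\WP\circ-,\qquad K\cong K(\op P)\circ_{\op P}-,
\]
and all the assertions of Theorem \ref{thm:A} hold.
\end{thm}

\begin{proof}
For any $Z$, the functor $-\circ Z$ preserves colimits and finite products. It commutes with the monads $T_n$, by associativity. It therefore carries the cofree frame on $Y$ to the cofree frame on $Y\circ Z$, compatibly with $p$ and the $j_s$. The simplicial operators, the counits, the comultiplications and $\Psi$ are all characterized by equations involving $p$ and the $j_s$. So they commute with $-\circ Z$ as well. We obtain natural isomorphisms
\[
C(Y)\circ Z\cong C(Y\circ Z),\qquad K(M)\circ Z\cong K(M\circ Z).
\]
They are associative and unital in $Z$, and compatible with all this structure. Taking $Y=\op J$ proves the assertions about $\WP$.

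The composite $K(\op P)\circ\op P\cong K(\op P\circ\op P)\to K(\op P)$ makes $K(\op P)$ a bimodule. In degree $n$ we have $(KM)_n=\op P_n\circ(\WP)_n\circ M_n$, naturally in $M_n$. Hence $K(\op P)$ is degreewise the free bimodule on $\WP$, and $K$ preserves reflexive coequalizers. Applying $K$ to the coequalizer $\op P\circ\op P\circ M\rightrightarrows\op P\circ M\to M$ gives $KM\cong K(\op P)\circ_{\op P}M$.

The components of $\delta$ and $\ve$ at $\op P$ are thus bimodule maps
\[
K(\op P)\to K(\op P)\circ_{\op P}K(\op P),\qquad K(\op P)\to\op P .
\]
They induce $\delta$ and $\ve$ on free modules, and hence on all modules. The comonad axioms at $\op P$ are the co-ring axioms. In the same way, $\sigma$ and $H$ are right $\op P$-linear. This proves Theorem \ref{thm:A}(1), and part (2) is Corollary \ref{cor:kleisli}.

Finally, if $\op P(0)=0$ and $\op P(1)=R$, then $\op P$ is augmented, and we may use reduced frames. Solving the equation $C_n\op J=\op J\oplus(\overline{\op P}_n\circ C_n\op J)^{\oplus n}$ gives
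\[
(\WP)_n(r)=\bigoplus_{\mathsf t}\ \bigotimes_{v\in\mathsf t}\op P_n(\mathrm{In}(v))^{\oplus n}.
\]
Here $\mathsf t$ runs over the finitely many rooted trees with $r$ labelled leaves in which each vertex $v$ has at least two inputs. This is finitely generated and projective if the components of $\op P$ are, and then so is $\op P_n\circ(\WP)_n\circ\op P_n$ in each arity. \qed
\end{proof}

\begin{ex}
Let $f:KA\to B$ be a Kleisli morphism, with underlying map $f_1=f\sigma$. For $\mu\in\op P(r)$, the expression $fH_\chi\big(\mu(\sigma a_1,\dots,\sigma a_r)\big)$ defines a homotopy
\[
f_1\big(\mu(a_1,\dots,a_r)\big)\simeq\mu(f_1a_1,\dots,f_1a_r).
\]
This homotopy is defined on the strict coinvariants $\op P(r)\otimes_{\Sigma_r}A^{\otimes r}$. For commutative rings, it is defined on the symmetric powers of $A$.
\end{ex}

\begin{rmk}
Addition is essential. Regard the monoid $\mathbb N$ as an operad of simplicial sets concentrated in arity $1$. Let $K$ be an $\mathbb N$-co-ring with $K_n=\mathbb N\times V_n\times\mathbb N$ free as a bimodule. If a generator $v$ has coproduct $(a,v',b,v'',c)$, the two counit axioms force $v'=v''=v$ and $\ve(v)=0$. So $V=\ve^{-1}(0)$ is a simplicial subset, and $\ve^{-1}(1)\cong V\amalg V$. The counit cannot be a weak equivalence.
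\end{rmk}

\section{The homotopy theory of SH morphisms}\label{sec:sh}

We return to a general simplicial monad $T$ on $\C$. Let $\Map(A,B)$ be the simplicial set of $\Delta^\bullet$-families of homomorphisms. The category $\Alg(T)$ has cotensors $B^L$, which are computed in $s\C$, and an $L$-family of homomorphisms $A\to B$ is the same as a homomorphism $A\to B^L$.

Applied degreewise, $K$ carries $L$-families to $L$-families. Indeed, $\theta^*K(f_l)$ and $K(f_{\theta^*l})\theta^*$ both belong to morphisms of frames over $(\theta,T(\theta))$, and they have the same composite with $\ve$. Thus $K$ is a simplicially enriched comonad, and $\Sh(T)$ is a simplicial category with mapping spaces $\Map(KA,B)$. There are simplicial functors
\[
\Alg(T)\xrightarrow{\ J\ }\Sh(T)\xrightarrow{\ u\ }s\C,\qquad J(w)=w\ve,\quad u(f)=f\sigma .
\]
That $u$ preserves composition follows from $\delta\sigma=\sigma\sigma$ and the naturality of $\sigma$. We call $u(f)$ the \emph{underlying map} of $f$.

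\subsection{Mapping out of framed algebras}

A framed algebra is almost free in the sense of Miller \cite{Mil}, and the usual skeletal induction applies to it. We write $L_n$ and $M_n$ for latching and matching objects.

\begin{prop}\label{prop:tower}
Let $(F,X)$ be a framed algebra, and let $Z\subset X$ be a simplicial subobject on which all the $j_s$ agree. In the additive case, assume that each $Z_n$ is a direct summand of $X_n$. There are subobjects $N_n\subset X_n$, direct summands in the additive case, with the following property. Naturally in $B$, the restriction map
\[
\Map(F,B)\to\Map_{s\C}(Z,B)
\]
is the composite of a tower whose $n^{\text{th}}$ map is a pullback of the Kan fibration
\[
\C(N_n,B)^{\Delta^n}\to\C(N_n,B)^{\partial\Delta^n}.
\]
\end{prop}

\begin{proof}
We can write $X_n=(L_nX\amalg_{L_nZ}Z_n)\amalg N_n$. For sets, $N_n$ consists of the nondegenerate simplices outside $Z$. In the additive case, the Dold--Kan decomposition splits $X_n$ naturally into $L_nX$ and the normalized part. The normalized part of $Z_n$ is a summand of that of $X_n$, and we let $N_n$ be a complement.

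Let $E_n(B)$ be the set of pairs consisting of a map $z:Z\to B$ in $s\C$ and a homomorphism $f$ of $n$-truncations from $F$ to $B$, such that $fj_0=z$ on $Z$ in degrees at most $n$. To extend an element of $E_{n-1}(B)$, we must choose $k=f_nj_0:X_n\to B_n$. Compatibility of $f_n$ with faces and degeneracies can be tested on the bases $j_0$.

Degeneracies commute with $j_0$, so compatibility with them prescribes $k$ on $L_nX$. The map $z$ prescribes $k$ on $Z_n$, and the two prescriptions agree on $L_nZ$. The condition $d_ik=f_{n-1}d_ij_0$ holds automatically on $L_nX$, by the simplicial identities. It holds on $Z_n$ because $j_0|_Z$ is a simplicial map. On $N_n$ it prescribes the boundary of $k$. Therefore
\begin{equation}\label{eq:tower}
E_n(B)=E_{n-1}(B)\times_{\C(N_n,M_nB)}\C(N_n,B_n).
\end{equation}
Replacing $B$ by $B^{\Delta^q}$ and varying $q$ gives the tower. The stated maps are Kan fibrations because $\C(N_n,B)$ is a simplicial abelian group. \qed
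\end{proof}

\subsection{Homotopy invariance and localization}

Let $\op W$ be the class of homomorphisms that are homotopy equivalences in $s\C$. We use the following fact, which is the dual of \cite[Proposition 1.3.4.7]{Lur}. If a simplicial category with Kan mapping spaces has cotensors with all simplices, then its coherent nerve is the $\infty$-categorical localization of its underlying category at the homotopy equivalences.

\begin{thm}\label{thm:homotopy}
\begin{enumerate}
\item The map $u:\Map(KA,B)\to\Map_{s\C}(A,B)$ is a Kan fibration of Kan complexes.
\item A morphism $f$ of $\Sh(T)$ is a homotopy equivalence if and only if $u(f)$ is one.
\item The functor $J$ induces an equivalence from the $\infty$-category $\Alg(T)[\op W^{-1}]$ to the coherent nerve of $\Sh(T)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Apply Proposition \ref{prop:tower} to $\Wb A$, with $Z=A$ embedded by $a\mapsto\langle a;0\rangle$. The base is a simplicial abelian group, hence a Kan complex.

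(2) Suppose first that $w:B\to B'$ lies in $\op W$. It induces homotopy equivalences on $\Map_{s\C}(A,-)$ and on each $\C(N_n,-)$. It therefore induces a weak equivalence at every stage of the tower of fibrations, and in the limit. So $\Map(KA,B)\to\Map(KA,B')$ is a weak equivalence for all $A$, which means that $J(w)$ is a homotopy equivalence.

Let $\iota$ be the Kleisli morphism from $A$ to $KA$ given by the identity of $KA$. Then $J(\ve)\iota$ is the identity of $A$, and $\ve\in\op W$ by Theorem \ref{thm:contraction}. Thus $\iota$ is a homotopy equivalence. If $f:KA\to B$ is a Kleisli morphism such that $f\sigma$ is a homotopy equivalence, then the homomorphism $f$ lies in $\op W$. The Kleisli morphism is the composite $J(f)\iota$, so it is a homotopy equivalence. The converse holds because $u$ is a simplicial functor.

(3) On underlying categories, $J$ has the left adjoint $A\mapsto KA$, $f\mapsto K(f)\delta$, with unit $\iota$ and counit $\ve$. By (2) and the identity $\ve K(f)\delta=f$, the two functors carry $\op W$ and the class of homotopy equivalences of $\Sh(T)$ into one another. The unit and counit belong to these classes. The two localizations are therefore equivalent. Finally, $\Map(KA,B^L)=\Map(KA,B)^L$ naturally in $A\in\Sh(T)$. So $\Sh(T)$ has cotensors, and the quoted fact applies. \qed
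\end{proof}

\subsection{Quillen's homotopy theory}

Let $\C$ be the category of sets or of $R$-modules. Then $\Alg(T)$ is the category of algebras over a simplicial algebraic theory. It is a combinatorial simplicial model category, whose weak equivalences and fibrations are detected on underlying simplicial sets \cite[II.4]{Qui}, \cite[Theorem 7.1]{Rez}. Every object is fibrant. We count all sets as projective.

\begin{thm}\label{thm:quillen}
Suppose that each $T_n$ preserves projective objects. If $A$ is degreewise projective, then $\ve:KA\to A$ is a cofibrant replacement. Hence $\Map(KA,B)$ is the derived mapping space for every $B$. The functor $A\mapsto KA$ is a Dwyer--Kan equivalence from the full subcategory of $\Sh(T)$ on the degreewise projective algebras to the simplicial category of cofibrant algebras.
\end{thm}

\begin{proof}
Let $(F,X)$ be a framed algebra with every $X_n$ projective, and take $Z$ to be the initial object in Proposition \ref{prop:tower}. Then each $N_n$ is projective. If $B\to B'$ is a trivial fibration, the maps $B_n\to B'_n\times_{M_nB'}M_nB$ are surjective. By \eqref{eq:tower}, any homomorphism $F\to B'$ lifts to $B$, one degree at a time. So $F$ is cofibrant.

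We check that $C_nA_n$ is projective when $\C$ is the category of modules. Each $G^r0$ is projective, by induction. The map $0\to G0$ is a split monomorphism, and hence so is each $G^r0\to G^{r+1}0$. The colimit is therefore a direct sum of projectives. Thus $KA$ is cofibrant, and $\ve$ is a weak equivalence by Theorem \ref{thm:contraction}.

The map $\Map(KA,B)\to\Map(KA,KB)$ induced by our functor is a section of the weak equivalence $\ve_*$, so it is a weak equivalence. A cofibrant algebra $A$ is degreewise a retract of a free algebra on a free object, hence is degreewise projective, and it is homotopy equivalent to $KA$. \qed
\end{proof}

This completes the proof of Theorem \ref{thm:B}. For the examples given after its statement, note that if $S$ is a $\Sigma_r$-set, then $R[S]\otimes_{\Sigma_r}R[Y]^{\otimes r}$ is free on $S\times_{\Sigma_r}Y^r$. The theorem also covers monads that do not come from operads, such as those for restricted Lie algebras or divided power algebras over a field.

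\begin{rmk}\label{rmk:set}
For arbitrary $R$ and $\op P$, take $\C=\mathbf{Set}$ and $T_n=\op P_n\circ R[-]$. The $T$-algebras are again the simplicial $\op P$-algebras, and the projectivity hypotheses are now vacuous. The resulting category $\Sh(T)$ thus models Quillen's homotopy theory, with all algebras as objects and no assumption on $\op P$. Its comonad is still given degreewise by the formula of Proposition \ref{prop:adj}, but it is not a Schur functor.
\end{rmk}

\begin{thm}\label{thm:coalg}
Let $\C$ be the category of sets or of vector spaces over a field. The category of $C$-coalgebras has a model structure whose cofibrations and weak equivalences are created by $\Omega$, and $(\Omega,\Wb)$ is a Quillen equivalence.
\end{thm}

\begin{proof}
We follow the method of \cite{CR}. By \cite[Theorem 2.2.1]{HKRS} (see also \cite{GKR}), a left adjoint $\Omega$ from a locally presentable category to a combinatorial model category creates such a model structure, provided that two conditions hold. All values of $\Omega$ must be cofibrant. Every fold map must also factor as a map that $\Omega$ sends to a cofibration, followed by one that $\Omega$ sends to a weak equivalence.

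Since $C$ preserves filtered colimits, its coalgebras form a locally presentable category \cite[Proposition A.1]{CR}. We identify it with $\Fr(T)$. The values of $\Omega$ are cofibrant by the proof of Theorem \ref{thm:quillen}. A coproduct of $n$-frames is an $n$-frame, because the equation in $(R_0)$ can be solved on each summand separately. Hence $(F\otimes\Delta^1,X\otimes\Delta^1)$, formed by degreewise coproducts, is a framed algebra. Its image under $\Omega$ is the standard cylinder on the cofibrant algebra $F$, which gives the factorization.

The adjunction is a Quillen equivalence because $\Omega$ creates weak equivalences and the counit is always a weak equivalence. \qed
\end{proof}

\subsection{Other base categories}

The arguments of Section \ref{sec:operads} apply with $R$-modules replaced by any additive, locally finitely presentable, closed symmetric monoidal category $\V$. Suppose in addition that $\V$ receives a colimit-preserving strong symmetric monoidal functor from simplicial sets. An example is the category of symmetric spectra of simplicial modules. Then $\V$ is a simplicial category, and realization $|-|:s\V\to\V$ is strong symmetric monoidal and preserves colimits. We regard operads and algebras in $\V$ as constant simplicial objects.

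\begin{prop}
For every operad $\op P$ in $\V$, the realization $|K(\op P)|$ is a $\op P$-co-ring. Its Kleisli category satisfies Theorem \ref{thm:homotopy}, with $\V$ in place of $s\C$.
\end{prop}

\begin{proof}
Realization preserves $\circ$ and $\circ_{\op P}$, so $|K(\op P)|$ is a co-ring, with comonad $A\mapsto|KA|$. The maps $\sigma$ and $H$ realize to a section of the counit and a homotopy. Let $\Sing B=B^{\Delta^\bullet}$ be the right adjoint of realization. We have
\[
\Map(|KA|,B)=\Map(KA,\Sing B).
\]
Moreover $\V(N,\Sing B)=\Map_{\V}(N,B)$ and $\Map_{s\V}(A,\Sing B)=\Map_{\V}(A,B)$. Proposition \ref{prop:tower} therefore gives a tower of fibrations over $\Map_{\V}(A,B)$, on which homotopy equivalences $B\to B'$ in $\V$ induce weak equivalences. The proof of Theorem \ref{thm:homotopy} now applies. \qed
\end{proof}

\section{Comparison with chain complexes}\label{sec:chains}

\subsection{Normalization of SH morphisms}

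Let $\op P$ be an operad of simplicial $R$-modules, and let $K$ be the unreduced comonad on $\op P$-algebras. By means of the shuffle map, the normalized chains $N\op P$ form an operad, and $NA$ is an $N\op P$-algebra for every $\op P$-algebra $A$.

Let $\op Q$ be a cooperad of chain complexes with $\op Q(0)=0$ and $\op Q(1)=R$. Let $\alpha:\op Q\to N\op P$ be a twisting morphism vanishing in arity $1$, with cobar-bar adjunction $(\Omega_\alpha,B_\alpha)$ \cite{Fr2,HS}. An \emph{$\alpha$-morphism} of $N\op P$-algebras is a morphism of $\op Q$-coalgebras between their bar constructions. If $\op P$ is a Koszul operad of $R$-modules and $\alpha$ is its canonical twisting morphism, these are the SH morphisms of \cite{HS}.

\begin{thm}\label{thm:normal}
Normalization extends to a functor from $\Sh(\op P)$ to the category of $N\op P$-algebras and $\alpha$-morphisms. The image of $f$ has underlying chain map $N(uf)$.
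\end{thm}

\begin{proof}
We omit $N$ from the notation for $\ve$, $\delta$ and $\sigma$. In the present setting $\Psi$ is linear. So $D_\chi(y)=\Psi\big(0;(-\chi(s)y)_s\big)$ is a homotopy from $0$ to $1-\sigma\ve$. By Lemma \ref{lem:psi} it satisfies $\ve D_\chi=0$ and $\delta D_\chi=\sigma D_\chi+D_\chi\delta$. The associated natural chain homotopy $h$ on $NKA$ therefore satisfies
\begin{equation}\label{eq:h}
dh+hd=1-\sigma\ve,\qquad\ve h=0,\qquad\delta h=\sigma h+h\delta .
\end{equation}

Let $Y$ be the bar construction on any $N\op P$-algebra, filtered by the subcomplexes $Y_r$ of tensors of length at most $r$. Let $i:Y\to\Omega_\alpha Y$ be the inclusion of the generators, and put $\omega=di-id$. Then $d\omega+\omega d=0$, and $\omega$ maps $Y_r$ into the chain subalgebra generated by $Y_{r-1}$. Given a homomorphism of chain algebras $a:\Omega_\alpha Y\to NA$, induction on $r$ gives a unique homomorphism of graded algebras $La:\Omega_\alpha Y\to NKA$ such that
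\begin{equation}\label{eq:L}
(La)\,i=\sigma ai+h\,(La)\,\omega .
\end{equation}
Since $\ve h=0$, we have $\ve La=a$. Suppose that $La$ commutes with $d$ on the subalgebra generated by $Y_{r-1}$. Then on $Y_r$,
\[
d(La)i-(La)id=\sigma a\omega+(1-\sigma\ve)(La)\omega-h(La)(d\omega+\omega d)=(La)\omega .
\]
That is, $d(La)i=(La)di$ on $Y_r$. By induction, $La$ is a chain map.

By the uniqueness in \eqref{eq:L}, the construction $L$ is natural for morphisms of coalgebras in $Y$ and for homomorphisms in $A$. By \eqref{eq:h} and $\delta\sigma=\sigma\sigma$,
\[
\delta(La)i=\sigma(La)i+h\,\delta(La)\,\omega,
\]
so that $\delta La=L(La)$.

For $f:KA\to B$, put $f_*a=N(f)\,La$. This is natural in $Y$. By adjunction and the Yoneda lemma, it is induced by a unique morphism $B_\alpha NA\to B_\alpha NB$. For $g:KB\to B'$ we have
\[
\big(g\,K(f)\,\delta\big)_*a=N(g)\,NK(f)\,L(La)=N(g)\,L(f_*a)=g_*f_*a .
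\]
For a homomorphism $w$ we have $(w\ve)_*a=N(w)a$. We have thus defined a functor extending $N$. Since $\omega$ vanishes on $Y_1$, the underlying chain map of $f_*$ is $N(f\sigma)$. \qed
\end{proof}

\subsection{The obstruction in chain complexes}

\begin{thm}\label{thm:nogo}
Let $\op P$ be an operad of finite-dimensional graded vector spaces over a field $k$, with $\op P(0)=0$ and $\op P(1)=k$. The following conditions are equivalent.
\begin{enumerate}
\item Each $\op P(n)$ is projective over $k[\Sigma_n]$.
\item For every quasi-isomorphism $w:B\to B'$ of chain $\op P$-algebras, there are a surjective quasi-isomorphism $q:F\to B'$ and a homomorphism $f:F\to B$ with $H(wf)=H(q)$.
\end{enumerate}
If (1) fails, then (2) fails for some $w$ between finite-dimensional algebras.
\end{thm}

\begin{proof}
That (1) implies (2) is standard. Under (1), the $\op P$-algebras form a semi-model category in which all objects are fibrant \cite[Theorem 12.3.A]{Fr1}. Choose a cofibrant replacement $F_0\to B$, and factor $F_0\to B'$ as a cofibration $F_0\to F$ followed by a trivial fibration $q$. The cofibration is acyclic, so $F_0\to B$ extends to the required map $f$.

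Suppose that (1) fails, and write $S_r(Y)=\op P(r)\otimes_{\Sigma_r}Y^{\otimes r}$. By Lemma \ref{lem:projective}, there are an integer $n$ and finite-dimensional complexes $U$ and $D$, with $U$ of zero differential and $D$ acyclic, such that $S_n(U)\to S_n(U\oplus D)$ is not a quasi-isomorphism. Choose these data with $n$ minimal; then $n\ge2$. The map is split injective, so there is a class $z\in H(S_n(U\oplus D))$ outside its image.

Let $E$ be the free algebra on $U\oplus D$. Let $\pi:E\to B'$ be its quotient by all the $S_r(U\oplus D)$ with $r>n$. Then
\[
B=S_1(U)\oplus\dots\oplus S_{n-1}(U)\oplus S_n(U\oplus D)
\]
is a subalgebra of $B'$. By the minimality of $n$, the inclusion $w$ is a quasi-isomorphism.

Suppose that $q$ and $f$ exist. Over a field, $q$ has a section as a chain map, so $\pi=ql$ for some homomorphism $l:E\to F$. Then $H(wfl)(z)=z$. On the other hand, the value of an $n$-ary operation on elements of $B$ depends only on their components in $S_1(U)$, and lies in $S_n(U)$. So the homomorphism $fl$ maps $S_n(U\oplus D)$ into $S_n(U)$. This contradicts the choice of $z$. \qed
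\end{proof}

Theorem \ref{thm:C}(2) follows by taking $q$ to be the counit of the comonad. In characteristic $p$ it applies to the commutative and Lie operads, since their components of arity $p$ have dimensions $1$ and $(p-1)!$, which are prime to $p$. For these operads, neither the Koszul resolution nor any other co-ring of chain complexes satisfies the analogues of both Theorem \ref{thm:A}(1) and Theorem \ref{thm:B}(2).

\appendix

\section{A criterion for projectivity}

\begin{lem}\label{lem:projective}
Let $M$ be a finite-dimensional right $k[\Sigma_n]$-module. Suppose that
\[
M\otimes_{\Sigma_n}U^{\otimes n}\to M\otimes_{\Sigma_n}(U\oplus D)^{\otimes n}
\]
is a quasi-isomorphism for all finite-dimensional complexes $U$ and $D$ such that $U$ has zero differential and $D$ is acyclic. Then $M$ is projective.
\end{lem}

\begin{proof}
We may assume that $k$ has characteristic $p>0$. Call a character of a Young subgroup $\Sigma_\lambda=\Sigma_{\lambda_1}\times\dots\times\Sigma_{\lambda_r}$ \emph{signed} if it is trivial or the sign on each factor. We claim that $\Tor_a^{\Sigma_\lambda}(M,\chi)=0$ for all $a>0$ and all signed characters $\chi$. We argue by downward induction on the number $r$ of parts, the case $r=n$ being trivial.

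Let $r<n$. We may assume that $m=\lambda_1\ge2$. Let $U=U_2\oplus\dots\oplus U_r$ be a sum of lines, each of degree $0$ or $1$. Let $D$ have basis $x,y$, with $dx=y$ and $y$ of degree $0$ or $1$. The complex
\[
E=D^{\otimes m}\otimes U_2^{\otimes\lambda_2}\otimes\dots\otimes U_r^{\otimes\lambda_r}
\]
is an exact sequence $0\to E_m\to\dots\to E_0\to0$ of $\Sigma_\lambda$-modules, where $E_i$ is spanned by the tensors with $i$ factors $x$. Both $E_0$ and $E_m$ are signed characters, and the degrees can be chosen so that $E_0=\chi$. For $0<i<m$, the module $E_i$ is induced from a signed character of a Young subgroup with $r+1$ parts. So $\Tor_a^{\Sigma_\lambda}(M,E_i)=0$ for $a>0$. By hypothesis $M\otimes_{\Sigma_\lambda}E$ is exact, since it is a summand of the cokernel of the map in the statement.

Let $Z_i$ be the image of $E_i\to E_{i-1}$, so that $Z_1=E_0$ and $Z_m\cong E_m$. For $0<i<m$, consider the sequence $0\to Z_{i+1}\to E_i\to Z_i\to0$. Exactness of $M\otimes_{\Sigma_\lambda}E$ shows that $M\otimes_{\Sigma_\lambda}Z_{i+1}\to M\otimes_{\Sigma_\lambda}E_i$ is injective. Hence
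\[
\Tor_1(M,Z_i)=0,\qquad\Tor_{a+1}(M,Z_i)\cong\Tor_a(M,Z_{i+1})\quad(a\ge1).
\]
It follows that $\Tor_a(M,E_0)=0$ for $0<a<m$, and that $\Tor_a(M,E_0)\cong\Tor_{a-m+1}(M,E_m)$ for $a\ge m$. Induction on $a$, for all signed characters at once, proves the claim.

Consider the class of finite-dimensional modules $M'$ such that $\Tor_a^{\Sigma_n}(M,M')=0$ for large $a$. If it contains two terms of a short exact sequence, it contains the third. By the claim, it contains the permutation modules $M^\lambda$.

Each $M^\lambda$ has a filtration by Specht modules, in which $S^\lambda$ occurs once and all other factors $S^\mu$ have $\mu\rhd\lambda$ \cite[\S17]{Jam}. So the class contains all Specht modules. For $p$-regular $\lambda$, the simple module $D^\lambda$ occurs once in $S^\lambda$, and all other composition factors $D^\mu$ have $\mu\rhd\lambda$ \cite[\S12]{Jam}. So the class contains all simple modules. Thus $M$ has finite projective dimension. Since $k[\Sigma_n]$ is self-injective, $M$ is projective. \qed
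\end{proof}

\end{document}
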